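# A short computer-free proof of the classification of graph classes defined by three-vertex patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feuilloley and Habib classified the graph classes defined by vertex orderings that avoid a set of three-vertex patterns. Their proof works through a computer-generated list of 87 pattern sets. We give a short proof that needs no such list. Ten elementary identities determine all the classes, by symmetry and by excluding unordered three-vertex graphs. The proof identifies each non-trivial class exactly, and shows that two of the 22 classes in the original statement coincide.

## 1. Introduction

Graphs are finite and simple, and need not be connected. "$H$-free" refers to induced subgraphs, and $+$ denotes disjoint union.

A *pattern* consists of three ordered vertices, with each pair marked as an edge, a non-edge or undecided. A vertex ordering of a graph *avoids* the pattern if no three vertices $a<b<c$ agree with it on all decided pairs. For a set $F$ of patterns, $[F]$ is the class of graphs that have an ordering avoiding every member of $F$. Thus $[\emptyset]$ is the class of all graphs.

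The *complement* $\overline{\mathcal X}$ of a class $\mathcal X$ consists of the complements of its members. A class is *trivial* if only finitely many graphs occur as components of its members. The *basic operations* are adding isolated vertices and restricting to connected components.

**Theorem 1** (Feuilloley and Habib [6, Theorem 2]). *Up to complement and basic operations, the non-trivial classes defined by non-empty sets of patterns are:*

- *(i) forests, linear forests, caterpillars, 2-stars, augmented cliques, and the chordal, interval, proper interval, comparability, permutation, split, 1-split, trivially perfect, threshold, triangle-free, bipartite, bipartite permutation and bipartite chain graphs;*
- *(ii) cliques, stars, and complete bipartite graphs;*
- *(iii) triangle-free co-chordal graphs.*

We prove the following exact form.

**Theorem 2.** *If $F\neq\emptyset$, then $[F]$ or its complement is trivial, or equals one of the 18 classes in (i), or equals one of these nine classes:*

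- $\mathcal Q_1$: *disjoint unions of cliques;*
- $\mathcal Q_2$: *one clique plus isolated vertices;*
- $\mathcal Q_3$: *complete graphs and graphs with at most one edge;*
- $\mathcal Q_4$: *complete graphs and edgeless graphs;*
- $\mathcal S_1$: *disjoint unions of stars $K_{1,q}$, $q\ge0$;*
- $\mathcal S_2$: *one star plus isolated vertices;*
- $\mathcal S_3$: *the graphs $K_{1,q}$ and the edgeless graphs;*
- $\mathcal B_1$: *one $K_{p,q}$ plus isolated vertices;*
- $\mathcal B_2$: *the graphs $K_{p,q}$, $p,q\ge 0$.*

*All 27 classes occur. The class (iii) equals the class of bipartite chain graphs.*

Theorem 1 follows at once. Restriction to components turns the $\mathcal Q_i$, $\mathcal S_i$ and $\mathcal B_i$ into the three classes in (ii). Each of the 27 classes contains arbitrarily large connected graphs, so none is trivial.

### Previous work and what is new

Skrien [13] and Damaschke [2] identified many individual classes $[F]$. Hell, Mohar and Rafiey [9] showed that all of them can be recognized in polynomial time. The only complete classification I know is that of [6], on which later algorithmic work relies [1, 4]. There a program reduces the pattern sets to 87, which are then treated one at a time. That treatment uses a table of the orderings of $P_4$ and a range of structure theorems from the literature.

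The new contributions are the reduction in Sections 4 and 5, which replaces this enumeration, and the exact statement in Theorem 2. The proof has three steps.

1. Prove ten short identities (Section 3).
2. Deduce, by a four-way split, every class $[F]$ for which $F$ forbids neither the triangle nor the independent triple (Section 4).
3. Take the triangle-free members of these classes and of their complements (Section 5). This is done once per *class*, not once per pattern set, and it replaces 64 of the 87 cases.

Only three textbook facts are used without proof:

- every chordal graph has a vertex whose neighbours form a clique (Dirac [3]);
- a graph with no odd cycle is bipartite;
- any six vertices contain a triangle or an independent triple.

Many ingredients are known, and we reprove them. The symmetries of Section 2 are in [2]. That the triangle and the independent triple can be split off is noted in [9] and in [6, Fact 2], although [6] does not organize its enumeration around this. Lemma 3 is classical [2, 5, 7, 11]. The identities of Lemma 4 can be found in [2, 6, 10, 13], and most of our explicit orderings appear in [6]. The two tournament arguments go back to [5, 12].

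### The classes

We use one definition from [6] for each class.

- *Chordal:* no induced cycle of length at least 4.
- *Comparability:* has a transitive orientation.
- *Permutation:* the edges are the pairs on which two linear orders disagree.
- *Interval:* an intersection graph of closed intervals. It is *proper* if the intervals can be chosen so that none contains another.
- *Split:* the vertices can be partitioned into a clique and an independent set.
- *1-split:* complete or edgeless, except for at most one pair.
- *Trivially perfect:* built from $K_1$ by disjoint unions and by adding universal vertices.
- *Threshold:* built from $K_1$ by adding isolated or universal vertices.
- *Augmented clique:* a clique, possibly an extra vertex joined to part of it, and isolated vertices.
- *(Bipartite) chain:* bipartite, with the neighbourhoods on each side linearly ordered by inclusion.
- *Linear forest:* a disjoint union of paths.
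- *Caterpillar:* a forest in which every component has a dominating path.
- *2-star:* a tree dominated by one vertex or by two adjacent vertices, plus isolated vertices.

## 2. Notation

Avoiding a pattern means avoiding every way of deciding its undecided pairs. So we may assume that $F$ is a subset of the eight ordered graphs on $a<b<c$:

| name | $T$ | $L$ | $M$ | $R$ | $\ell$ | $m$ | $r$ | $t$ |
|---|---|---|---|---|---|---|---|---|
| edges | all | $ab,ac$ | $ab,bc$ | $ac,bc$ | $bc$ | $ac$ | $ab$ | none |

Thus $L,M,R$ are the path $P_3$ with its centre on the left, in the middle or on the right. Their complements $\ell,m,r$ are $K_2+K_1$ with the isolated vertex in that position. We write sets of patterns as words. Three rules are immediate from the definition.

**Monotonicity.** The class $[F]$ is closed under induced subgraphs, and $F\subseteq F'$ implies $[F']\subseteq[F]$.

**Symmetry.** Reversal, which swaps $L\leftrightarrow R$ and $\ell\leftrightarrow r$, does not change $[F]$. Swapping upper and lower case complements $[F]$.

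**Factoring.** Adding to $F$ all orderings of a three-vertex graph $H$ restricts $[F]$ to its $H$-free members. This applies to each of $T$, $t$, $LMR$ and $\ell mr$.

Write $ab$ also for the statement "$a$ and $b$ are adjacent". By the table, avoiding each of the following pairs is equivalent to one implication holding for all $a<b<c$:
$$
Lr:\ ab\Rightarrow bc,\qquad R\ell:\ bc\Rightarrow ab,\qquad Rm:\ ac\Rightarrow ab,\qquad Lm:\ ac\Rightarrow bc.
$$
When convenient, we call the vertices of an ordered graph $1,\dots,n$.

## 3. Ten identities

**Lemma 3.** *The classes $[L]$, $[M]$, $[Mm]$, $[Rm]$ and $[Lr]$ are respectively the chordal, comparability, permutation, interval and split graphs.*

*Proof.* **Chordal.** Avoiding $L$ says that the later neighbours of each vertex form a clique. The first vertex of an induced cycle of length at least 4 violates this. Conversely, order a chordal graph by repeatedly removing a vertex given by Dirac's lemma.

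**Comparability.** Avoiding $M$ says that orienting all edges forwards is transitive. Conversely, take a linear extension of a transitive orientation.

**Permutation.** Orient the edges backwards and the non-edges forwards. The directed triangles of this tournament are exactly the triples of type $M$ or $m$. So the ordering avoids $Mm$ if and only if the tournament is a linear order. This says that some linear order disagrees with the given one exactly on the edges.

**Interval.** Suppose $ac\Rightarrow ab$, and let $f(a)$ be the last vertex of $\{a\}\cup N(a)$. Vertices $a<b$ are adjacent exactly when $b\le f(a)$, so the intervals $[a,f(a)]$ represent the graph. Conversely, ordering intervals by their left ends gives $ac\Rightarrow ab$.

**Split.** Suppose $ab\Rightarrow bc$, and let $K$ be the set of vertices that have an earlier neighbour. Each of them is adjacent to all later vertices, so $K$ is a clique and a final segment. The other vertices form an independent set $I$. Conversely, listing the independent set before the clique gives $ab\Rightarrow bc$. ∎

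**Lemma 4.**

- *(a) $[LR]=[LRm]$ is the class of proper interval graphs.*
- *(b) $[LRr]=[LRmr]$ is the class of augmented cliques.*
- *(c) $[LR\ell r]$ is the class of 1-split graphs.*
- *(d) $[LM]=[LMm]$ is the class of trivially perfect graphs.*
- *(e) If $L\ell\subseteq F\subseteq LM\ell m$ or $LMr\subseteq F\subseteq LMmr$, then $[F]$ is the class of threshold graphs.*

*Proof.* By monotonicity, it suffices to derive the structure from the smallest pattern set and to construct an ordering that avoids the largest.

**(a)** Let the ordering avoid $LR$. We may represent each component separately, so assume the graph is connected. Every induced path is monotone in the ordering. Hence a shortest path from $i$ to $i+1$ is a single edge.

If $ac$ is an edge and $c>a+1$, then $a+1$ and $c$ are later neighbours of $a$, so they are adjacent. Iterating gives $ac\Rightarrow bc$, and symmetrically $ac\Rightarrow ab$. The second implication gives the representation $[a,f(a)]$ above, and the first shows that $f$ is non-decreasing. So the intervals $[a,\,f(a)+a/(n+1)]$ form a proper representation.

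Conversely, in a proper representation the left ends and the right ends come in the same order. This order satisfies both implications, so it avoids $LRm$.

**(b)** Let the ordering avoid $LRr$, and take $I$ and $K$ as in the proof for split graphs. If $K$ is empty, the graph is edgeless. Otherwise let $k$ be the first vertex of $K$.

Avoiding $R$ says that the earlier neighbours of each vertex form a clique. If $x\in I$ has a neighbour $y\ne k$, then $x$ and $k$ are earlier neighbours of $y$, so they are adjacent. Thus all non-isolated vertices of $I$ are earlier neighbours of $k$. They form a clique, so there is at most one of them, as required.

Conversely, list the isolated vertices, then the extra vertex, then its neighbours, then the rest of the clique. This gives $ab\Rightarrow bc$ and $ac\Rightarrow ab$, so it avoids $LRmr$.

**(c)** Avoiding $LR\ell r$ says that $ab\Leftrightarrow bc$. So all pairs $\{i,i+1\}$ have the same status, edge or non-edge. Every pair $i<j$ other than $\{1,n\}$ shares this status, by comparison with $\{i-1,i\}$ or $\{j,j+1\}$. Conversely, put the two vertices of the exceptional pair first and last.

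**(d)** If $LM$ is avoided, the centre of every induced $P_3$ is its last vertex. So no vertex is at distance 2 from the last vertex of its component. That is,

$(*)$ *the last vertex of each component is universal in that component.*

By induction the graph is trivially perfect.

Conversely, follow the construction of the graph. For a disjoint union, concatenate the orderings; the new triples have type $t$, $\ell$ or $r$. Put each new universal vertex last; the new triples have type $T$ or $R$. So $L$, $M$ and $m$ never arise.

**(e)** Build a threshold graph, again putting each new universal vertex last. If each new isolated vertex is also put last, only $T,R,t,r$ arise. If each is put first, only $T,R,t,\ell$ arise. These two orderings avoid $LM\ell m$ and $LMmr$ respectively.

For the other direction, it suffices by induction to find an isolated or universal vertex in any graph $G$ in $[LMr]$ or $[L\ell]$ with at least two vertices.

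For $LMr$, the last vertex is universal in its component by $(*)$. The other components, if any, have no edges because $r$ is avoided.

For $L\ell$, the neighbours of the first vertex $v$ form a clique and its non-neighbours are independent. By induction $G-v$ has an isolated or universal vertex $u$. Since $[L\ell]$ is closed under complementation, we may assume that $u$ is isolated in $G-v$. If $u$ is not isolated in $G$, the clique $N(v)$ contains $u$ and so equals $\{u\}$. Then either $G=K_2$, or the remaining vertices are isolated. ∎

## 4. Sets containing neither $T$ nor $t$

The following table contains the whole classification. This section establishes the columns $\mathcal X$ and "word", and Section 5 establishes the last two.

| row | $\mathcal X$ | word | triangle-free members of $\mathcal X$ | triangle-free members of $\overline{\mathcal X}$ |
|---|---|---|---|---|
| 0 | all graphs | $\emptyset$ | triangle-free | same |
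| 1 | chordal | $L$ | forests | chain |
| 2 | interval | $Rm$ | caterpillars | chain |
| 3 | proper interval | $LR$ | linear forests | chain |
| 4 | comparability | $M$ | bipartite | bipartite permutation |
| 5 | permutation | $Mm$ | bipartite permutation | same |
| 6 | split | $Lr$ | 2-stars | same |
| 7 | trivially perfect | $LM$ | $\mathcal S_1$ | $\mathcal B_1$ |
| 8 | threshold | $L\ell$ | $\mathcal S_2$ | same |
| 9 | augmented cliques | $LRr$ | trivial | $\mathcal S_2$ |
| 10 | 1-split | $LR\ell r$ | trivial | same |
| 11 | $\mathcal Q_1$ | $LMR$ | trivial | $\mathcal B_2$ |
| 12 | $\mathcal Q_2$ | $LMRr$ | trivial | $\mathcal S_3$ |
| 13 | $\mathcal Q_3$ | $LMR\ell r$ | trivial | trivial |
| 14 | $\mathcal Q_4$ | $LMR\ell mr$ | trivial | same |

**Proposition 5.** *Each word in the table defines the class $\mathcal X$ in its row. If $\emptyset\ne F\subseteq LMR\ell mr$, then $[F]$ or its complement is the class $\mathcal X$ in one of rows 1–14.*

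*Proof.* Let $A$ and $B$ be the upper-case and lower-case parts of $F$. Rank the possible parts by
$$
\emptyset\ \prec\ \text{one letter}\ \prec\ LM\text{ or }MR\ \prec\ LR\ \prec\ LMR,
$$
and likewise in lower case. By complementing, assume that $B$ ranks no higher than $A$.

1. **$A$ is one letter.** Up to symmetry, $F$ is $L$, $M$, $Mm$, $Rm$, $Lr$ or $L\ell$. Apply Lemma 3 or Lemma 4(e).

2. **$A=LM$, after reversal if necessary.** Then $B$ contains at most one of $\ell,r$. Apply Lemma 4(d) if it contains neither, and Lemma 4(e) otherwise.

3. **$A=LR$.** Then $B\ne\ell mr$. According as $B$ contains none, one or both of $\ell,r$, apply Lemma 4(a), (b) or (c), after reversal if necessary.

4. **$A=LMR$.** By factoring, $[F]$ consists of the members of $[LR\cup B]$ that are $P_3$-free, that is, disjoint unions of cliques. If $B\ne\ell mr$, the three classes of case 3 give $\mathcal Q_1$, $\mathcal Q_2$ and $\mathcal Q_3$ respectively. If $B=\ell mr$, we get the $(K_2+K_1)$-free members of $\mathcal Q_1$, which form $\mathcal Q_4$. ∎

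## 5. Triangle-free members

**Proposition 6.** *The last two columns of the table are correct.*

*Proof.* In the rows marked "same", the word equals its complement up to reversal, so $\overline{\mathcal X}=\mathcal X$. Since a shortest odd cycle is induced, we also have:

$(**)$ *a triangle-free graph with no induced cycle of length at least 5 is bipartite.*

**Rows 1–3, the classes $\mathcal X$.** These classes are nested, since $[LRm]\subseteq[Rm]\subseteq[R]=[L]$. A shortest cycle is induced, so the triangle-free chordal graphs are the forests.

In an ordering that avoids $m$, take a path from the first to the last vertex of a component. Any vertex of the component off the path lies between the ends of some edge of the path, so it is adjacent to one of them. Hence interval forests are caterpillars. Conversely, list each component of a caterpillar along its dominating path, following each path vertex by its neighbours off the path. This gives $ac\Rightarrow ab$.

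In an ordering that avoids $TLR$, each vertex has at most one neighbour on each side. So proper interval forests are linear. Conversely, linear forests are clearly proper interval graphs.

**Rows 1–3, the classes $\overline{\mathcal X}$.** By the nesting, it suffices to show that $[T\ell]\subseteq\text{chain}\subseteq[T\ell r]$.

A graph in $[T\ell]$ has chordal complement, so it has no induced $2K_2=\overline{C_4}$ or $C_5=\overline{C_5}$. Every longer cycle contains an induced $2K_2$, so the graph is bipartite by $(**)$. Two incomparable neighbourhoods on one side would give an induced $2K_2$. Hence it is a chain graph.

Conversely, list one side of a chain graph by decreasing neighbourhoods, and then the other side by increasing neighbourhoods. If $a<b<c$ and $bc$ is an edge, then $a$ and $b$ lie on the first side, so $c\in N(b)\subseteq N(a)$. Thus $\ell$ is avoided, and symmetrically so is $r$.

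**Rows 4 and 5.** Avoiding $TM$ says that no vertex has both an earlier and a later neighbour. Then the vertices with an earlier neighbour and those without form a bipartition. Conversely, list one side of a bipartite graph before the other. So $[TM]$ is the class of bipartite graphs, and $[TMm]$ is the class of bipartite permutation graphs. It remains to show that every $G\in[Tm]$ lies in $[Mm]$.

Order $G$ to avoid $m$, and suppose it has an induced cycle of length at least 5. Let $a$ be the first vertex of the cycle, let $b<c$ be its neighbours on the cycle, and let $d$ be the other neighbour of $b$ on the cycle. Either $a<d<c$ or $b<c<d$. In both cases that triple has type $m$, a contradiction. So $G$ is bipartite by $(**)$.

Thus $G\in[M]\cap[m]$, so $G$ and $\overline G$ both have transitive orientations. Together these form a tournament. It has no directed triangle, since two consecutive arcs of such a triangle would belong to the same transitive orientation. So it is a linear order extending both orientations, and it avoids $Mm$.

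**Row 6.** A split graph is triangle-free exactly when its clique has at most two vertices and every other vertex has at most one neighbour. These graphs are the 2-stars.

**Rows 7–9.** A triangle-free graph with a universal vertex is a star. By $(*)$, the triangle-free trivially perfect graphs therefore form $\mathcal S_1$. A threshold graph is trivially perfect and has at most one component with an edge, and every member of $\mathcal S_2$ is threshold. This gives row 8.

Let $G$ be triangle-free with $\overline G$ trivially perfect. Delete the isolated vertices of $G$, and suppose a non-empty graph $H$ remains. Then $\overline H$ has no universal vertex, so it is disconnected by $(*)$. Thus $H$ is the join of two non-empty graphs, and both are edgeless because $H$ is triangle-free. So $G\in\mathcal B_1$. Conversely, the complement of a member of $\mathcal B_1$ consists of two disjoint cliques plus universal vertices, so it is trivially perfect.

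The complements of augmented cliques form $[MR\ell r]=[LM\ell r]\subseteq[L\ell]$. By row 8, the triangle-free ones lie in $\mathcal S_2$. Conversely, the complement of a member of $\mathcal S_2$ is a clique with one extra vertex.

**Rows 11 and 12.** The class $\overline{\mathcal Q_1}$ consists of the complete multipartite graphs, and $\overline{\mathcal Q_2}$ of those with at most one part of size greater than 1. Such a graph is triangle-free exactly when it has at most two parts. This gives $\mathcal B_2$ and $\mathcal S_3$.

**The trivial entries.** A triangle-free member of $\mathcal Q_1$ has components of size at most 2. Every other trivial entry comes from a word containing $LRr$. So it consists of triangle-free augmented cliques, and these have at most two edges. ∎

## 6. Proof of Theorem 2

Let $F\ne\emptyset$.

- If $F$ contains neither $T$ nor $t$, apply Proposition 5.
- If $F$ contains both, every member of $[F]$ has at most five vertices, so $[F]$ is trivial.
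- Otherwise, after complementing, $T\in F$ and $t\notin F$. By Proposition 5, or by row 0 if $F=T$, the class $[F\setminus\{T\}]$ is $\mathcal X$ or $\overline{\mathcal X}$ for some row. By factoring and Proposition 6, $[F]$ is an entry in the last two columns.

Apart from "all graphs" and the trivial entries, the classes in the table are exactly the 27 classes of Theorem 2. Each occurs: the three classes in a row with word $W$ are defined by $W$, by $W\cup\{T\}$ and by $\overline W\cup\{T\}$, where $\overline W$ is $W$ with upper and lower case swapped. Finally, row 1 shows that the triangle-free co-chordal graphs are the chain graphs. This proves Theorem 2, and hence Theorem 1. ∎

## 7. Remarks

**The number 27 is exact.** In the following list of the 13 triangle-free classes, each graph in parentheses belongs to its class and to no later one:

> triangle-free ($C_5$), bipartite ($C_6$), bipartite permutation ($2C_4$), chain ($K_{2,3}$ minus an edge), $\mathcal B_1$ ($C_4+K_1$), $\mathcal B_2$ ($C_4$), forests ($K_{1,3}$ with every edge subdivided), caterpillars ($P_4+K_{1,3}$), linear forests ($P_5$), 2-stars ($P_4$), $\mathcal S_1$ ($2K_2$), $\mathcal S_2$ ($K_2+K_1$), $\mathcal S_3$.

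These classes contain $3K_1$ but not $K_3$, whereas every class $\mathcal X$ in the table contains both. The classes $\mathcal X$ are distinguished from each other, even up to complement, by the unordered pair of entries in the last two columns. The only exceptions are rows 10, 13 and 14, whose classes contain respectively four, three and two graphs on three vertices. So no two of the 27 classes are equal or complementary.

**Comparison with [6].** Numbering refers to the arXiv version. None of these points affects the truth of Theorem 1.

1. Items 15 and 20 of its Theorem 2, the chain graphs and the triangle-free co-chordal graphs, are the same class, so 21 names suffice. The equality itself is a standard fact about chain graphs (compare [8]).
2. Its case 38 is the word $TM\ell mr$, which is said there to define the chain graphs without isolated vertices. In fact it defines $\mathcal B_2$. For example, $P_4$ is excluded because it contains an induced $K_2+K_1$.
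3. "Non-trivial up to complement" must be read as discarding a class whenever it or its complement is trivial, as Theorem 2 does. The class $[t\ell mr]$, of complements of graphs of maximum degree at most 1, is discarded only because its complement is trivial.
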